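# Spanning Trees and Domination of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lyons's conjecture that the normalized number of spanning trees is monotone under domination of finite graphs, and we determine when equality holds. The proof uses an inequality for determinants of lattices. The analogous statement for return probabilities turns out to be false, and a related construction answers a question of Fontes and Mathieu in the negative. For the Tutte polynomial, we prove monotonicity when $(x-1)(y-1)\ge1$. At the point that counts forests, we show that monotonicity is equivalent to the negative correlation conjecture for uniform forests.

## §1. Introduction

If one graph looks larger than another from a typical vertex, must it have more spanning trees for its size? Lyons (2017) made this question precise and conjectured that the answer is yes.

Unless stated otherwise, graphs are finite, connected and loopless, and may have multiple edges. Write $|G|$ for the number of vertices of $G$ and $\tau(G)$ for its number of spanning trees. We say that $G$ **dominates** $H$, written $G\succcurlyeq H$, if uniformly random vertices $X$ of $G$ and $Y$ of $H$ can be coupled so that, almost surely, some isomorphism from $H$ onto a subgraph of $G$ takes $Y$ to $X$. This happens, for example, when $H$ **fractionally tiles** $G$, that is, when some family of copies of $H$ in $G$ covers all vertices equally often.

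Our main result is Conjecture 1.1 of Lyons (2017), together with its case of equality. Let $C(G,v)$ be the component of $v$ after all cut-edges of $G$ are deleted.

**Theorem 1.1.** *If $G\succcurlyeq H$, then*
$$\tau(G)^{1/|G|}\ge\tau(H)^{1/|H|}.\tag{1.1}$$
*Equality holds iff $C(G,X)$ and $C(H,Y)$ have the same distribution up to isomorphism. In particular, the inequality is strict if $G$ has no cut-edge and is not isomorphic to $H$.*

Lyons (2017) proved (1.1) when $G$ or $H$ is transitive, when $H$ satisfies a balance condition, and for large bounded-degree graphs whose local statistics differ sufficiently. The same paper contains Kahn's proof for fractional tilings. An analogue for infinite unimodular graphs was obtained by Lyons (2010) from Rayleigh's monotonicity principle. We know of no further cases.

Call an isomorphism-invariant function $\psi(G,v)$ of rooted graphs **increasing** if $\psi(G,v)\ge\psi(H,v)$ whenever $H$ is a subgraph of $G$ containing $v$. If $\Phi(G)=\sum_v\psi(G,v)$ with $\psi$ increasing, then $G\succcurlyeq H$ implies
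$$\frac{\Phi(G)}{|G|}=\mathbf E\,\psi(G,X)\ge\mathbf E\,\psi(H,Y)=\frac{\Phi(H)}{|H|}.\tag{1.2}$$
We shall write $\log\tau$ in this form.

There is a natural first attempt. If the vertices are ordered, then $\tau(G)$ is the product of the effective conductances from each vertex to the set of its predecessors, with a factor $1$ for the first vertex. On passing from $H$ to $G$, Rayleigh's principle shows that these factors increase, with one exception: the factor $1$ of the first vertex of $H$ may become a conductance smaller than $1$. In Section 2 we remove this exception by replacing Laplacian minors with minimal determinants of lattices. In Section 3 we average over the ordering. That device is due to Shapley (1953), and Sprumont (1990) used it to construct monotone allocations.

The last two sections treat other inequalities proposed by Lyons (2017). Section 4 gives counterexamples for random walks. Section 5 concerns the Tutte polynomial, where our answer is partial: we prove the proposed inequality in one region and show that at one of the remaining points it is equivalent to a well-known open conjecture.

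## §2. Determinant Inequalities for Lattices

For real functions $f,g$ on $V(G)$, put
$$\langle f,g\rangle_G:=\sum_{uv\in E(G)}\big(f(u)-f(v)\big)\big(g(u)-g(v)\big).$$
This is an inner product on functions modulo constants. Let $\Lambda_G$ be the group of integer-valued functions modulo constants. It is the lattice of integral cuts studied by Bacher, de la Harpe and Nagnibeda (1997).

For a subgroup $L\subseteq\Lambda_G$, let $\det L$ be the determinant of the Gram matrix of a basis of $L$, with $\det\{0\}:=1$. This is always a *positive integer*. The indicators $\mathbf 1_a$ of all vertices but one form a basis of $\Lambda_G$. Their Gram matrix is a reduced Laplacian, so the Matrix-Tree theorem gives $\det\Lambda_G=\tau(G)$.

Call $L$ **saturated** if $\Lambda_G/L$ is torsion-free. Every $L$ has some finite index $j$ in a saturated subgroup, whose determinant is $j^{-2}\det L$.

When $H=G$, the following is the submodularity inequality of Stuhler (1976) and Grayson (1984).

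**Lemma 2.1.** *Let $H\subseteq G$, and let $\pi\colon\Lambda_G\to\Lambda_H$ be restriction. If $L$ is a subgroup of $\Lambda_G$ and $M$ is a saturated subgroup of $\Lambda_H$, then*
$$\det L\cdot\det M\ \ge\ \det(L\cap\pi^{-1}M)\cdot\det(M+\pi L).$$

*Proof.* Put $L':=L\cap\pi^{-1}M$ and $M':=M+\pi L$. The map $\pi$ induces an isomorphism $L/L'\to M'/M$. These groups are free because $M$ is saturated. Choose $g_1,\dots,g_s\in L$ representing a basis of $L/L'$. Then the $g_j$ extend a basis of $L'$ to one of $L$, and the $\pi g_j$ extend a basis of $M$ to one of $M'$. By Gram–Schmidt orthogonalization,
$$\frac{\det L}{\det L'}=\prod_{j=1}^s\operatorname{dist}_G\big(g_j,\operatorname{span}(L',g_1,\dots,g_{j-1})\big)^2,$$
$$\frac{\det M'}{\det M}=\prod_{j=1}^s\operatorname{dist}_H\big(\pi g_j,\operatorname{span}(M,\pi g_1,\dots,\pi g_{j-1})\big)^2,$$
where the spans are real. Restriction does not increase norms, and it maps each span in the first product into the corresponding span in the second. Hence each factor of the second product is at most the corresponding factor of the first. ∎

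For $S\subseteq V(G)$, define
$$m_G(S):=\min\{\det L:\ \mathbf 1_a\in L\text{ for all }a\notin S\}.$$
The minimum exists because determinants are positive integers, and every minimizer is saturated. We have
$$m_G(\varnothing)=m_G(\{v\})=\tau(G),\qquad m_G\big(V(G)\big)=1.\tag{2.1}$$
For $v\notin S$, put
$$c_G(v,S):=\frac{m_G(S)}{m_G(S\cup\{v\})}.$$
These ratios obey Rayleigh's principle even when $S$ misses the subgraph.

**Lemma 2.2.** *If $H\subseteq G$, $v\in V(H)$ and $S\subseteq V(G)\setminus\{v\}$, then*
$$c_G(v,S)\ge c_H\big(v,S\cap V(H)\big).$$

*Proof.* Write $S':=S\cap V(H)$. Let $L$ attain $m_G(S)$, and let $M$ attain $m_H(S'\cup\{v\})$.

If $a\notin S\cup\{v\}$, then $\mathbf 1_a\in L$. Moreover, $\pi\mathbf 1_a\in M$, since it is either $0$ or the indicator of a vertex of $H$ outside $S'\cup\{v\}$. Thus $\det(L\cap\pi^{-1}M)\ge m_G(S\cup\{v\})$.

The group $M+\pi L$ contains the indicators of all vertices of $H$ outside $S'$, so its determinant is at least $m_H(S')$. Lemma 2.1 now gives
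$$m_G(S)\,m_H(S'\cup\{v\})\ge m_G(S\cup\{v\})\,m_H(S').\qquad∎$$

For the case of equality, we need to compare $c_G$ with the effective conductance
$$\mathcal C_G(v,S):=\min\{\langle f,f\rangle_G:\ f(v)=1,\ f|_S=0\}.$$

**Lemma 2.3.** *If $S\neq\varnothing$ induces a connected subgraph and $v\notin S$ has a neighbor in $S$, then $c_G(v,S)=\mathcal C_G(v,S)$.*

*Proof.* Let $L_S$ be the group generated by the $\mathbf 1_a$ with $a\notin S$. It is the kernel of the restriction $\pi$ to the subgraph induced by $S$. For $L\supseteq L_S$, Lemma 2.1 with $M=\{0\}$ gives
$$\det L\ge\det L_S\cdot\det\pi L\ge\det L_S.$$
Hence $m_G(S)=\det L_S$, and the same holds for $S\cup\{v\}$. Therefore $c_G(v,S)$ is the squared distance from $\mathbf 1_v$ to the span of $L_{S\cup\{v\}}$, which is $\mathcal C_G(v,S)$. ∎

## §3. Spanning Trees

Order $V(G)$ uniformly at random, and let $S_v$ be the set of predecessors of $v$. Define
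$$\psi(G,v):=\mathbf E\log c_G(v,S_v).$$

**Theorem 3.1.** *The function $\psi$ is increasing, and $\sum_v\psi(G,v)=\log\tau(G)$ for every $G$.*

*Proof.* For each ordering, the product $\prod_v c_G(v,S_v)$ telescopes to $\tau(G)$ by (2.1). This gives the sum. If $H\subseteq G$, the induced ordering of $V(H)$ is uniform, and in it the predecessors of $v$ form the set $S_v\cap V(H)$. Lemma 2.2 therefore gives $\psi(G,v)\ge\psi(H,v)$. ∎

By (1.2), this proves (1.1). It also gives the version for random graphs: if a random finite graph with a uniform root stochastically dominates another, then it has at least as large an expectation of $|G|^{-1}\log\tau(G)$.

We turn to equality. Declare two edges equivalent if they coincide or lie on a common cycle, counting two parallel edges as a cycle. The subgraphs formed by the equivalence classes are the **blocks**. A block is **nontrivial** if it is not a single cut-edge.

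**Lemma 3.2.** *If $H\subseteq G$ and $\psi(G,v)=\psi(H,v)$, then $G$ and $H$ have the same nontrivial blocks containing $v$.*

*Proof.* Every $S\subseteq V(G)\setminus\{v\}$ equals $S_v$ with positive probability. Hence equality holds in Lemma 2.2 for all $S$.

We first show that every block $B$ of $H$ containing $v$ is a block of $G$. If not, then some path $P$ in $G$ joins two distinct vertices $a,b$ of $B$ without using an edge of $B$. Let $uv$ be an edge of $B$. By Menger's theorem, $B$ contains two disjoint paths, possibly of length $0$, from $\{a,b\}$ to $\{u,v\}$. Name the vertices so that one path joins $a$ to $u$, and let $S$ be its vertex set. Then
$$\mathcal C_G(v,S)=\mathcal C_H(v,S)=\mathcal C_B(v,S).$$
The first equality follows from Lemma 2.3. The second holds because each component of $H-E(B)$ contains exactly one vertex of $B$.

Consequently, the minimizer $f$ for $\mathcal C_G(v,S)$ is constant across every edge outside $B$. Following $P$, we get $f(b)=f(a)=0$. But $b$ is joined to $v$ by a path avoiding $S$, so $f(b)>0$ by the maximum principle. This is a contradiction.

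It remains to show that every edge $uv$ of $G$ that is not in $H$ is a cut-edge of $G$. If $u\in V(H)$, then $uv$ would lie on a cycle with an edge of $H$ at $v$, contrary to what we just proved. So $u\notin V(H)$. Taking $S=\{u\}$, Lemma 2.3 and (2.1) give
$$\mathcal C_G(v,\{u\})=c_H(v,\varnothing)=1.$$
An edge across which the effective conductance is $1$ is a cut-edge. ∎

*Proof of the equality statement in Theorem 1.1.* Since $\tau$ is multiplicative over blocks,
$$\frac{\log\tau(G)}{|G|}=\mathbf E\,\frac{\log\tau\big(C(G,X)\big)}{|C(G,X)|}.\tag{3.1}$$
Thus the stated condition is sufficient.

Conversely, suppose that equality holds in (1.1). For each value of $(X,Y)$ of positive probability, identify $H$ with a subgraph of $G$ so that $Y=X$. Then $C(H,Y)\subseteq C(G,X)$. Equality in (1.2) forces $\psi(G,X)=\psi(H,Y)$ almost surely.

Put
$$\chi(G,v):=1-\sum_{B\ni v}\Big(1-\frac1{|B|}\Big),$$
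where $B$ ranges over nontrivial blocks. By Lemma 3.2, $\chi(G,X)=\chi(H,Y)$ almost surely. The blocks of $C=C(G,v)$ satisfy $\sum_B(|B|-1)=|C|-1$, so the sum of $\chi(G,\cdot)$ over $C$ is $1$. Hence
$$\mathbf E\,\frac1{|C(G,X)|}=\mathbf E\,\chi(G,X)=\mathbf E\,\chi(H,Y)=\mathbf E\,\frac1{|C(H,Y)|}.$$
It follows that $C(G,X)$ and $C(H,Y)$ almost surely have the same vertices. Adding an edge to a connected graph strictly increases $\tau$, so by (3.1) they also have the same edges.

If $G$ has no cut-edge, this says that $C(H,Y)=G$, and so $H=G$. ∎

## §4. Domination and Random Walks

Let $\Delta_G$ be the Laplacian of $G$, possibly with edge weights. The return probability of continuous-time random walk is $p_t(v;G):=e^{-t\Delta_G}(v,v)$. Write
$$\bar p_t(G):=|G|^{-1}\operatorname{tr}e^{-t\Delta_G}$$
for its average. Lyons (2017, Section 4) proved that $\bar p_t(G)\le\bar p_t(H)$ when $H$ fractionally tiles $G$, and proposed the same inequality for $G\succcurlyeq H$. He also suggested that it might hold for all decreasing convex functions of the Laplacian when $H$ is transitive. Both statements are false.

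**Theorem 4.1.** *For every $\kappa>0$, there are a hypercube $H$, a simple graph $G\succcurlyeq H$ and a time $t$ such that $\bar p_t(G)>\kappa\,\bar p_t(H)$.*

*Proof.* Fix an integer $k>\kappa$. Let $H$ be the $d$-dimensional hypercube, with $d\ge2k$, and choose $z_1,\dots,z_k$ at mutual distances at least $4$. Form $G$ by replacing each $z_i$ with $d^3$ vertices, each joined to all the neighbors of $z_i$. Every vertex of $G$ lies in a copy of the transitive graph $H$, so $G\succcurlyeq H$.

Let $W_i$ consist of the replacements of $z_i$ and their neighbors. The sets $W_i$ are disjoint, and no edge joins two of them. Each has $d^3+d$ vertices and $d(d-1)$ boundary edges. The minimax principle, applied to the span of their indicators, shows that $\Delta_G$ has at least $k$ eigenvalues that are at most $1/d$.

Take $t:=\log d$. Then
$$\operatorname{tr}e^{-t\Delta_G}\ge k\,d^{-1/d},\qquad \operatorname{tr}e^{-t\Delta_H}=(1+e^{-2t})^d=(1+d^{-2})^d.$$
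As $d\to\infty$, the right-hand sides tend to $k$ and $1$, while $|G|/|H|\to1$. ∎

One motivation for the proposed inequality was a question of Fontes and Mathieu, recorded by Lyons (2017). Let $w\le w'$ be random positive edge weights on a Cayley graph, each with an invariant law. Must $\mathbf E\,p_t(o;w')\le\mathbf E\,p_t(o;w)$?

The answer is yes for amenable graphs (Fontes and Mathieu, 2006) and when the joint law is invariant (Aldous and Lyons, 2007). See Lyons (2018) for a further positive result. Mester (2013) showed that an invariant monotone coupling need not exist, which leaves room for a counterexample. We give one on a regular tree, the Cayley graph of a free product of groups of order two.

**Theorem 4.2.** *For every $\kappa>0$, there are a regular tree, a time $t$, and random positive weights $w\le w'$ on its edges, each with a law invariant under all automorphisms, such that*
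$$\mathbf E\,p_t(o;w')>\kappa\,\mathbf E\,p_t(o;w).$$

*Proof.* Let $N\ge3$, and let $\mathbb T$ be the regular tree of degree $d:=7N+5$, with root $o$. A *configuration* gives each vertex a color in $\{0,1,2,3\}$ and each edge a state, open or closed. The *type* of an edge, as seen from one endpoint, is its state together with the color of its other endpoint. A *pattern* prescribes the number $n^s_{ab}$ of edges of type $(s,b)$ at every vertex of color $a$. Our patterns will have masses $\mu_a>0$ with
$$\mu_an^s_{ab}=\mu_bn^s_{ba}.\tag{4.1}$$

Such a pattern determines a random configuration. Choose the color of $o$ with probability proportional to $\mu$. Then work outward, at each vertex distributing the unused types uniformly among the undecided edges.

The resulting law is invariant under the stabilizer of $o$. By (4.1), it is also invariant under an automorphism exchanging $o$ with a neighbor, and hence under all automorphisms. Furthermore, the stabilizer of $o$ acts transitively on the configurations with a given pattern and a given color at $o$. Applying a Haar-random element of the stabilizer to any one of them therefore produces the corresponding conditional law.

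The **lower pattern** has masses $(\mu_0,\mu_1,\mu_2,\mu_3)=(2/3,1,N,N)$ and the following edges.

- Color 1 has $N$ open edges to color 2. Color 2 has one open edge to color 1 and one to color 3. Color 3 has one open edge to color 2.
- Every vertex has $3\mu_b$ closed edges to color $b$, for each $b$.
- Any further edges are closed and lead to the vertex's own color.

The **upper pattern** has masses $(\mu'_0,\mu'_1,\mu'_2,\mu'_3)=(6N+5,1,N,2N)$ and the following edges.

- The open edges among colors 1, 2, 3 are as before, except that color 2 has two open edges to color 3.
- A vertex of nonzero color has $6N+5$ closed edges to color 0. Any further edges are closed and lead to its own color.
- A vertex of color 0 has $\mu'_b$ closed edges to color $b$, for each $b\ne0$. Its other edges are open and lead to color 0.

Both patterns satisfy (4.1). In the lower pattern, vertices of color 0 are isolated. Every other open cluster is a copy of the tree $P$ that consists of a center with $N$ neighbors, each carrying one leaf. In the upper pattern, every cluster of nonzero colors is a copy of the tree $P'$ in which each of these neighbors carries two leaves.

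We now couple the two laws so that every edge open in the lower configuration is open in the upper one. For $b\neq0$, we have
$$\frac{\mu'_b}{9N+6}\le\frac{\mu_b}{2N+5/3}.$$
We may thus couple the two colors of $o$ so that they agree whenever the upper color is nonzero. Fix an upper configuration with the chosen color at $o$. Divide $\mathbb T$ into *cells*, namely its clusters $P'$ and its single vertices of color 0.

We construct the lower configuration cell by cell, moving outward. The construction maintains the following property: in a cell $P'$, the vertex $u$ nearest to $o$ has equal colors in the two configurations, and the edge entering $u$, if any, is closed in both.

In a cell $P'$, first choose a copy of $P$ containing $u$. Keep its colors and open its edges. Give the remaining $N$ leaves color 0, and close their edges. This is consistent with the lower pattern, since a vertex of color 2 has two closed edges to color 0, of which at most one enters the cell.

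Next consider the undecided edges at a vertex $v$ of either kind of cell. To each one whose upper type is $(\text{closed},b)$ with $b\ne0$, give that same lower type. For $b=1,2,3$, at most $1,N,2N$ such types are needed, respectively. The lower pattern provides at least $3,3N,3N$, and at most one of these has already been used at $v$. So the assignment is possible.

All other undecided edges at $v$ lead to upper color 0. Give them the remaining lower types arbitrarily. If $v$ is in a cell $P'$, those types are all closed. If $v$ has upper color 0, those edges are all open in the upper configuration. In either case, both the required inclusion and the maintained property hold.

Applying one Haar-random automorphism fixing $o$ to both configurations completes the coupling.

Let $w$ and $w'$ be the indicators of the lower and upper open edges. Then
$$\mathbf E\,p_t(o;w)=\frac{\operatorname{tr}e^{-t\Delta_P}+2/3}{2N+5/3},\qquad \mathbf E\,p_t(o;w')\ge\frac{\operatorname{tr}e^{-t\Delta_{P'}}}{9N+6}.$$
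Deleting the row and column of the center splits $\Delta_P$ into $N$ equal blocks, each with least eigenvalue $\lambda:=(3-\sqrt5)/2$. For $\Delta_{P'}$, the corresponding value is $\lambda':=2-\sqrt3<\lambda$. By interlacing, all but one eigenvalue of $\Delta_P$ is at least $\lambda$, while $\Delta_{P'}$ has at least $N$ eigenvalues that are at most $\lambda'$. Thus
$$\mathbf E\,p_t(o;w)\le e^{-\lambda t}+1/N,\qquad\mathbf E\,p_t(o;w')\ge e^{-\lambda't}/11.$$
Choose $t>0$ with $e^{(\lambda-\lambda')t}>22\kappa$, and then $N\ge e^{\lambda t}$. This gives the desired strict inequality.

Finally, give closed edges weight $\epsilon>0$ instead of $0$. Each Laplacian changes by at most $2d\epsilon$ in operator norm, so the inequality persists for small $\epsilon$. ∎

## §5. Domination and the Tutte Polynomial

Let $T_G$ be the Tutte polynomial of $G$. Lyons (2017, Section 5) suggested that $G\succcurlyeq H$ might imply
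$$T_G(x,y)^{1/|G|}\ge T_H(x,y)^{1/|H|}\tag{5.1}$$
for all $x,y\ge1$, and noted that this holds when $H$ is a tree. Theorem 1.1 is the case $x=y=1$.

**Theorem 5.1.** *If $G\succcurlyeq H$, $x,y\geq1$ and $(x-1)(y-1)\ge1$, then (5.1) holds.*

*Proof.* Put $q:=(x-1)(y-1)$. For $F\subseteq E(G)$, let $r(F)$ be the largest size of a forest in $F$, and set
$$Z(F):=\sum_{A\subseteq F}q^{-r(A)}(y-1)^{|A|}.$$
The Tutte polynomial of $F$ is $(x-1)^{r(F)}Z(F)$.

Since $r$ is submodular and $q\ge1$, the summands are log-supermodular in $A$. The four functions theorem of Ahlswede and Daykin (1978) implies that a log-supermodular weight $\nu$ satisfies $\nu(\mathcal A)\nu(\mathcal B)\le\nu(\mathcal A\vee\mathcal B)\nu(\mathcal A\wedge\mathcal B)$, where $\vee$ and $\wedge$ denote the families of pairwise unions and intersections. Taking $\mathcal A$ and $\mathcal B$ to be power sets shows that $\log Z$ is supermodular.

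With $a:=\max(x-1,1)$, it follows that
$$\sigma(F):=\log Z(F)-r(F)\log\frac a{x-1}$$
is supermodular. Also $\sigma(\varnothing)=0$ and $\sigma(\{e\})=\log(x/a)\ge0$. Hence $\sigma(F\cup\{e\})-\sigma(F)$ is nonnegative and increasing in $F\not\ni e$.

Let $\delta(G,e)$ be the expectation of this increment when $F$ is the set of predecessors of $e$ in a uniform ordering of $E(G)$. Then $\delta(G,e)\ge\delta(H,e)\ge0$ whenever $H\subseteq G$ and $e\in E(H)$. Therefore
$$\frac12\sum_{e\ni v}\delta(G,e)+\Big(1-\frac1{|G|}\Big)\log a$$
is an increasing function of $(G,v)$. Its sum over $v$ is $\sigma(E(G))+(|G|-1)\log a=\log T_G(x,y)$. Now apply (1.2). ∎

The remaining region includes the number of forests, $\phi(G):=T_G(2,1)$. Kahn (2000) and Winkler conjectured that the edges of a uniformly random forest are pairwise negatively correlated; see Grimmett and Winkler (2004). That conjecture is open. For recent special cases, see Gupta (2026) and Çiçeksiz and Ravichandran (2026).

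**Theorem 5.2.** *The following are equivalent.*

(i) *$\phi(G)^{1/|G|}\ge\phi(H)^{1/|H|}$ whenever $G\succcurlyeq H$.*

(ii) *For the uniform forest $F$ of every finite simple graph and all edges $e\ne e'$, we have $\mathbf P[e,e'\in F]\le\mathbf P[e\in F]\,\mathbf P[e'\in F]$.*

*Proof.* We begin with a standard reformulation. Let $K$ be a multigraph, possibly disconnected, with distinct terminals $u,v$. Let $p(K)$ be the probability that its uniform forest connects the terminals. Add edges $e=uv$ and $e'$. In the resulting graph,
$$\mathbf P[e\in F\mid e'\notin F]=\frac{1-p(K)}{2-p(K)},\qquad\mathbf P[e\in F]=\frac{1-p(K+e')}{2-p(K+e')}.$$
The inequality in (ii) is thus equivalent to
$$p(K+e')\ge p(K).\tag{5.2}$$

Assume (ii). Then (5.2) holds for all multigraphs. Indeed, it is clear if $e'$ is a loop or joins $u$ to $v$. Otherwise, discard loops and replace each edge of $K$ by three parallel paths of length two. This makes $K+e+e'$ simple. It changes neither side of (5.2), because exactly $27$ forests of those three paths connect their ends and exactly $27$ do not.

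Let $G/S$ be $G$ with the vertices of $S$ identified, and put $G/\varnothing:=G$. For $v\notin S$, consider the ratio
$$\frac{\phi(G/S)}{\phi\big(G/(S\cup\{v\})\big)}.$$
It equals $1$ if $S=\varnothing$. Otherwise it equals $1/(1-p(G/S))$, with terminals $v$ and $S$. By (5.2) and the fact that they are at least $1$, these ratios satisfy the conclusion of Lemma 2.2. Along any ordering, their product is $\phi(G)$. The proof of Theorem 3.1 now gives (i).

Conversely, suppose that (ii) fails. Then there is a simple graph $K+e'$ with $p':=p(K+e')<p:=p(K)$. The terminals and both ends of $e'$ must lie in one component of $K$, so we may assume that $K$ is connected. In particular, $0<p'<p<1$.

We first amplify the failure. Under series composition, connection probabilities multiply. Under parallel composition, the odds $p/(1-p)$ add. Put $k\ge2$ copies of $K$ in series, and then put $\lceil(pp')^{-k/2}\rceil$ such chains in parallel. Call the result $A$, and let $A'$ be constructed in the same way from $K+e'$. These are simple graphs on the same vertex set, with $A\subset A'$. As $k\to\infty$,
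$$\alpha:=p(A)\to1,\qquad\alpha':=p(A')\to0.$$

We form three *gadgets* by gluing copies of $A$ and $A'$ at the terminal $u$ and adding edges between their terminals $v$:

- $P$ has one copy of $A'$ joined to one copy of $A$;
- $Q$ has two copies of $A'$ joined to each other;
- $R$ has one copy of $A'$ joined to each of four copies of $A$.

Their numbers of forests are
$$\phi(P)=\phi(A)\phi(A')(2-\alpha\alpha'),\qquad\phi(Q)=\phi(A')^2(2-\alpha'^2),$$
$$\phi(R)=\phi(A)^4\phi(A')\big[(2-\alpha)^4+4\alpha(1-\alpha')(2-\alpha)^3\big].$$
Therefore
$$\theta:=\frac{\phi(Q)^3\phi(R)^2}{\phi(P)^8}\longrightarrow\frac{2^3\cdot5^2}{2^8}<1.$$
Fix $k$ so that $\theta<1$.

Let $H$ consist of $N$ copies of $P$ glued at $u$, and put $n:=|H|$. Let $J$ consist of $3N$ copies of $Q$ and $2N$ copies of $R$ glued at $u$. Then $J$ contains $8N$ copies of each of $A$ and $A'$, so $|J|=8n-7$. Also $\phi(J)=\theta^N\phi(H)^8$. Form $G$ from a complete graph on $7n$ vertices by attaching $n$ copies of $J$, each by one cut-edge. Then $|G|=8n^2$.

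To see that $G\succcurlyeq H$, label all copies of $u$ and all vertices of the complete graph as hubs. Label each other vertex by its position in $A$ and by whether it belongs to a copy of $A$ or of $A'$. Each label occurs exactly $8n$ times as often in $G$ as in $H$.

Moreover, any vertex of $H$ can be sent to any vertex of $G$ with the same label by an embedding of $H$. For vertices of the complete graph this is clear. For the others, note that $J$ has at least $N$ gadgets, and that each copy of $A$ or $A'$ in a gadget extends to a copy of $P$ in that gadget in which it plays the same role. In $Q$, this uses $A\subset A'$. Coupling $X$ and $Y$ to have the same label proves domination.

A complete graph on $j$ vertices has at most $j^j$ forests. Hence
$$\phi(G)^{1/n}\le2\,(7n)^7\,\theta^N\phi(H)^8.$$
Since $n$ is linear in $N$, the right-hand side is less than $\phi(H)^8$ for large $N$. Thus $\phi(G)^{1/|G|}<\phi(H)^{1/|H|}$, and (i) fails. ∎

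We have not decided (5.1) when $(x-1)(y-1)<1$, apart from the point $(1,1)$. By Theorem 5.2, a proof for that whole region would also prove the negative correlation conjecture.

Lyons (2017) also asked whether the normalized number of matchings, or of packings by a fixed graph, increases under fractional tiling. For packings, the answer is no. The line graph of $K_6$ has $15$ vertices and is fractionally tiled by its six copies of $K_5$, any two of which meet. It therefore has $7$ packings by $K_5$, whereas $K_5$ has $2$, and $7^{1/15}<2^{1/5}$.

For matchings in multigraphs, the answer is also no. A sevenfold edge fractionally tiles a triangle with sevenfold sides, yet $22^{1/3}<8^{1/2}$. Does the inequality for matchings hold for simple graphs?

## References

Ahlswede, R. and Daykin, D. E. (1978). An inequality for the weights of two families of sets, their unions and intersections. *Z. Wahrsch. Verw. Gebiete* **43**, 183–185.

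Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* **12**, 1454–1508.

Bacher, R., de la Harpe, P. and Nagnibeda, T. (1997). The lattice of integral flows and the lattice of integral cuts on a finite graph. *Bull. Soc. Math. France* **125**, 167–198.

Çiçeksiz, R. A. and Ravichandran, M. (2026). Negative correlations for forests and the $q<1$ random cluster model. arXiv:2610.00549.

Fontes, L. R. G. and Mathieu, P. (2006). On symmetric random walks with random conductances on $\mathbb Z^d$. *Probab. Theory Related Fields* **134**, 565–602.

Grayson, D. R. (1984). Reduction theory using semistability. *Comment. Math. Helv.* **59**, 600–634.

Grimmett, G. R. and Winkler, S. N. (2004). Negative association in uniform forests and connected graphs. *Random Structures Algorithms* **24**, 444–460.

Gupta, A. (2026). Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$. arXiv:2609.26134.

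Kahn, J. (2000). A normal law for matchings. *Combinatorica* **20**, 339–391.

Lyons, R. (2010). Identities and inequalities for tree entropy. *Combin. Probab. Comput.* **19**, 303–313.

Lyons, R. (2017). Comparing graphs of different sizes. *Combin. Probab. Comput.* **26**, 681–696. arXiv:1602.06995.

Lyons, R. (2018). Monotonicity of average return probabilities for random walks in random environments. *Contemp. Math.* **719**, 1–9.

Mester, P. (2013). Invariant monotone coupling need not exist. *Ann. Probab.* **41**, 1180–1190.

Shapley, L. S. (1953). A value for $n$-person games. In *Contributions to the Theory of Games II*, 307–317. Princeton University Press.

Sprumont, Y. (1990). Population monotonic allocation schemes for cooperative games with transferable utility. *Games Econom. Behav.* **2**, 378–394.

Stuhler, U. (1976). Eine Bemerkung zur Reduktionstheorie quadratischer Formen. *Arch. Math.* **27**, 604–610.
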